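\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sI}{\mathscr{I}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
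\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\title[Projectivity of moduli via Jacobians]{Projectivity of the moduli space of
stable log-varieties via Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kov\'acs and Patakfalvi that proper coarse
moduli spaces of stable log-varieties are projective. The boundary divisor is read off
from Jacobians of pluri-log-canonical sections, so that a single quotient of a nef
vector bundle determines the pair.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli spaces of stable curves are projective, and they remain so when the curves
carry marked points \cite{Knu83} or weighted marked points \cite{Has03}. In higher
dimensions the place of a weighted pointed curve is taken by a \emph{stable
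log-variety}, a projective semi-log canonical pair $(X,D)$ with $K_X+D$ ample
\cite{KSB88,Ale96}. The moduli spaces of these pairs first appear as proper algebraic
spaces, and an ample line bundle has to be found afterwards.

Koll\'ar \cite{Kol90} gave a method for finding one. His Ampleness Lemma turns nefness
of pluricanonical pushforwards into ampleness of their determinants. Fujino
\cite{Fuj18} proved the required nefness, also for pairs, and this settled the case
$D=0$. The case of an arbitrary boundary is the main theorem of Kov\'acs and Patakfalvi
\cite[Theorem 1.1]{KP17}, of which we give a new proof. The base field $k$ is
algebraically closed of characteristic zero.

\begin{theorem}[= Corollary \ref{cor:projective}]\label{thm:main}
Fix a dimension, a volume and a finite coefficient set closed under addition. If an
algebraic space $M$ is the coarse moduli space of a moduli functor of stable
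log-varieties with these invariants (see Section \ref{sec:moduli}), then $M$ is
projective over $k$. For every sufficiently divisible $r>0$, the line bundles
$\det f_*\sO_X(r(K_{X/Y}+D))$ induce an ample $\bQ$-line bundle on $M$.
\end{theorem}

The boundary causes trouble because it need not vary in a flat family. Kov\'acs and
Patakfalvi strengthen the Ampleness Lemma and apply it to $X$ and to the parts of $D$
simultaneously. This makes a product of several determinants big. They then remove the
factors coming from $D$, using fiber powers, dlt models and a weak positivity theorem for
perturbed pairs. Filipazzi and Inchiostro \cite[Corollary 7.7]{FI24} gave a second
proof, for proper Deligne--Mumford stacks. They construct another proper moduli stack,
of $\bQ$-stable pairs, on which the boundary is flat. They prove projectivity there by
Hassett's method and descend the polarization along a finite morphism.

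In the proof below, no sheaf on $D$ is ever pushed forward, so there are no extra
determinants to remove and no need to make $D$ flat. We use no fiber powers, dlt models,
perturbation of coefficients, weak positivity or auxiliary moduli stack. Nor do we need a
finite cover of $M$ carrying a family. The substantial results that we quote are
boundedness, properness, Fujino's nefness theorem and the Nakai--Moishezon criterion.
All of them are needed already for $D=0$, and all are inputs of \cite{KP17} too. The
further results of \cite{KP17}, on big pushforwards and on log-Kodaira dimension, are not
treated here.

\subsection{Outline of the proof}

Let $f:(X,D)\to Y$ be a stable family of relative dimension $n$. For $m$ sufficiently
divisible and $d\gg0$, put
\[
\sL=\sO_X(m(K_{X/Y}+D)),\qquad V=f_*\sL,\qquad Q=f_*\sL^d .
\]
The kernel of the multiplication map $\mu:V^{\otimes d}\to Q$ consists of the equations
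of the fibers $X_y\subseteq\bP(V_y)$. If $D=0$ it determines the moduli point, and
Koll\'ar's lemma gives the positivity of $\det Q$. To account for $D$ we keep the target
$Q$ and enlarge the source.

\subsubsection{The case $n=1$}
Two sections of $\sL$ have a Wronskian $s_0\,ds_1-s_1\,ds_0$, which is a section of
$\omega_{X/Y}\otimes\sL^2$. As $\sL$ is very ample on the fibers, the Wronskians have no
common zero at a smooth point of a fiber. Multiply $m$ of them and apply the inclusion
$\omega_{X/Y}^m\subseteq\omega_{X/Y}^m(mD)=\sL$. We get sections of $\sL^{2m+1}$ whose
common zero scheme on the smooth locus is exactly $mD$.

\subsubsection{The case of arbitrary $n$}
Jacobians of $n+1$ sections replace the Wronskians. They give a linear map
$\beta:V^{\otimes(d-1)}\to Q$, and the kernel of the surjection
\begin{equation}\label{eq:intro}
\mu+\beta:\ V^{\otimes d}\oplus V^{\otimes(d-1)}\longrightarrow Q
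\end{equation}
determines both $X_y$ and $D_y$. Its source is still built from the nef bundle $V$
alone, so the argument for $D=0$ applies. We prove the Ampleness Lemma as an inequality
of degrees on curves, which lets us work with one-parameter stable reduction only.

\subsubsection{Sources of the ideas}
Recording $D$ by the map $\omega^{\otimes m}\to\sL$ is Koll\'ar's idea; it is used to
define a moduli functor in \cite[\S6]{Kol13a} and \cite[\S5.1]{KP17}. The Jacobians are
the classical Pl\"ucker coordinates of the Gauss map. Section \ref{sec:ampleness} adapts
Koll\'ar's argument with frames \cite[3.13]{Kol90}, together with the device of
\cite[\S4]{KP17} of taking the image in the product of the base and the Grassmannian.
Testing such positivity on moving curves is familiar from \cite{CP21,XZ20}. The step that
appears to be new is the surjection \eqref{eq:intro}.

\subsection{Hassett's example}

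In an example of Hassett \cite[\S1.2]{KP17}, a quadric surface degenerates to the cone
over a rational normal quartic, and the flat limit of the boundary has an embedded point
at the vertex. The spaces of sections on the divisors $D_y$ then fail to form a vector
bundle. This does not affect \eqref{eq:intro}. The rank of $\beta$ is allowed to jump,
since $\mu$ is surjective by itself. The zero scheme of the image of $\beta$ is allowed
to be arbitrary along $\Sing X_y$, since $D_y$ is determined on the smooth locus.

\subsection{Organization}

Section \ref{sec:basic} fixes notation and states the quoted results. Section
\ref{sec:ampleness} proves the Ampleness Lemma, and Section \ref{sec:jacobians}
constructs \eqref{eq:intro}. Section \ref{sec:moduli} recalls the moduli spaces in
question, and Section \ref{sec:det} proves Theorem \ref{thm:main}.

\section{Basic tools and definitions}\label{sec:basic}

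Points are closed unless they are called generic, geometric or of codimension one. Smooth
varieties used as bases are irreducible.

\begin{definition}
A \emph{stable log-variety} is a connected projective semi-log canonical (slc) pair
$(X,D)$ with $K_X+D$ ample; see \cite[5.10]{Kol13b}. In particular $X$ is reduced,
equidimensional, $S_2$ and at worst nodal in codimension one, and $D$ is an effective
$\bQ$-divisor with no component in $\Sing X$.

A \emph{stable family} $f:(X,D)\to Y$ over a normal base consists of a flat proper
morphism and an effective $\bQ$-divisor such that
\begin{enumerate}
\item $\Supp D$ contains no generic point and no singular codimension one point of a
fiber,
\item $K_{X/Y}+D$ is $\bQ$-Cartier, and
\item the geometric fibers $(X_y,D_y)$ are stable log-varieties.
\end{enumerate}
Here $D_y$ is obtained by restricting $D$ on the smooth locus of $f$ and taking the
closure.

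We fix an integer $n>0$, a rational number $v>0$ and a finite set $I\subseteq[0,1]$ that
is \emph{closed under addition}: it contains every sum of its elements that is at most
$1$. A stable log-variety has \emph{type $(n,v,I)$} if $\dim X=n$, $(K_X+D)^n=v$ and the
coefficients of $D$ lie in $I$. A family has this type if its geometric fibers do.
\end{definition}

\begin{notation}\label{not:U}
Let $f:(X,D)\to Y$ be a stable family over a smooth variety, possibly a point. Then $X$
is reduced and $S_2$. Let $j:U\hookrightarrow X$ be the union of the smooth locus of $f$
and the locus in $X\setminus\Supp D$ where $f$ is a local complete intersection. This set
is open, and its complement has codimension at least two in every fiber. On $U$ the sheaf
$\omega_{X/Y}$ is invertible and the components of $D$ are Cartier. If $mD$ is integral,
we put
\[
\sL:=\sO_X(m(K_{X/Y}+D))=j_*\big(\omega_{U/Y}^{m}(mD)\big),
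\]
and we write $\iota:\omega_{U/Y}^m\to\sL|_U$ for the natural inclusion. If $\sL$ is
invertible, then $\sL|_{X_y}$ is canonically $\sO_{X_y}(m(K_{X_y}+D_y))$, because the two
agree on $U_y$ and $X_y$ is $S_2$.
\end{notation}

Here are the results that we quote. From \cite{Kol23} we use only Chapter 2, on
one-parameter families, which does not depend on projectivity of moduli.

\begin{theorem}[Boundedness {\cite[Theorem 1.1]{HMX18}}]\label{thm:bounded}
The stable log-varieties of type $(n,v,I)$ form a bounded family. In particular there is
an $m>0$ such that for all of them $mD$ is integral, $\sL$ is a very ample line bundle,
and $H^i(X,\sL^l)=0$ for $i,l>0$. Only finitely many Hilbert polynomials occur.
\end{theorem}

\begin{notation}\label{not:md}
We fix such an $m$. By the Lefschetz principle we may take it to work over every
algebraically closed extension of $k$. The Hilbert polynomial bounds the
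Castelnuovo--Mumford regularity of $X\subseteq\bP(H^0(X,\sL))$; see
\cite[\S1.8]{Laz04}. So we may fix $d_0\geq m(n+1)+1$ such that, for $d\geq d_0$ and all
$(X,D)$ of type $(n,v,I)$, the map $H^0(X,\sL)^{\otimes d}\to H^0(X,\sL^d)$ is surjective
and $X$ is cut out as a scheme by forms of degree $d$.
\end{notation}

\begin{theorem}[One-parameter families]\label{thm:curves}
Let $C$ be a smooth projective curve.
\begin{enumerate}
\item A stable family over a dense open subset of $C$ extends, after pullback to a
suitable smooth finite cover $C'\to C$, to a stable family over $C'$
\textup{(\cite[\S7]{HX13}, \cite[\S2.4]{Kol23})}.
\item If $f:(X,D)\to C$ is a stable family, then $(X,D)$ is slc. If moreover $mD$ is
integral, then $\sL|_{X_c}\simeq\sO_{X_c}(m(K_{X_c}+D_c))$ for every $c\in C$
\textup{(\cite[\S2.1 and Proposition 2.79]{Kol23}; see also \cite[7.20]{Kol13b})}.
\end{enumerate}
\end{theorem}

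The extension in (1) preserves the type. Indeed, dimension and volume are constant in a
stable family, and the coefficients on a special fiber are at most $1$ and are sums of
coefficients on the general fiber.

A vector bundle on a smooth projective curve is \emph{nef} if its quotient line bundles
have non-negative degree, also after finite base change. Direct sums and symmetric powers
of nef bundles are nef \cite[Theorem 6.2.12]{Laz04}. A line bundle that receives a
non-zero map from a nef bundle has non-negative degree.

\begin{theorem}[Fujino {\cite[Theorem 1.11]{Fuj18}}]\label{thm:fujino}
Let $(X,D)$ be an slc pair and $f:X\to C$ a projective morphism to a smooth projective
curve, such that every component of $X$ dominates $C$. If $\sO_X(m(K_X+D))$ is invertible
and $f$-generated, then $f_*\sO_X(m(K_{X/C}+D))$ is nef.
\end{theorem}

\begin{corollary}\label{cor:nef}
For a stable family of type $(n,v,I)$ over a smooth projective curve, $\sL$ is invertible
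and $f_*\sL$ is nef.
\end{corollary}

\begin{proof}
The coefficients of $D$ are those of a general fiber, so $mD$ is integral. By Theorems
\ref{thm:bounded} and \ref{thm:curves}(2), $\sL$ restricts to a very ample line bundle
without higher cohomology on every fiber. Hence $\sL$ is invertible by Nakayama's lemma,
and $f$-generated by cohomology and base change. Now apply Theorem \ref{thm:fujino}.
\end{proof}

\begin{theorem}[Nakai--Moishezon {\cite[Theorem 3.11]{Kol90}}]\label{thm:NM}
A line bundle $\Lambda$ on a proper algebraic space over $k$ is ample if
$\Lambda^{\dim Z}\cdot Z>0$ for every integral closed subspace $Z$ of positive dimension.
The space is then a projective scheme.
\end{theorem}

\section{Ampleness Lemma}\label{sec:ampleness}

\begin{definition}
Fix $d\geq2$ and put $W(V):=V^{\otimes d}\oplus V^{\otimes(d-1)}$. A \emph{tensor
quotient} on a variety is a vector bundle $V$ together with a surjection
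$\alpha:W(V)\to Q$ onto a vector bundle. Its fiber at a point $y$ is a tensor quotient
$\alpha_y$ on $\Spec k$. Two tensor quotients $\alpha,\alpha'$ on $\Spec k$ are
\emph{isomorphic} if $W(\phi)(\ker\alpha)=\ker\alpha'$ for some isomorphism
$\phi:V\to V'$.
\end{definition}

The property of $W$ that matters in this section is that $W(\phi)$ is defined for every
linear map $\phi$, invertible or not.

\begin{theorem}\label{thm:ampleness}
Let $Y$ be a smooth projective variety with an ample line bundle $H$. Let
$\alpha:W(V)\to Q$ be a tensor quotient on a dense open set $Y^\circ\subseteq Y$, and
assume that each isomorphism class occurs as $\alpha_y$ for only finitely many $y$. Then
there are an integer $a>0$ and a dense open set $Y'\subseteq Y^\circ$ with the following
property.

Let $\gamma:C\to Y$ be a morphism from a smooth projective curve whose image meets $Y'$.
Let $\alpha_C:W(V_C)\to Q_C$ be a tensor quotient on $C$ such that $V_C$ is nef and
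$(\alpha_C)_c\simeq\alpha_{\gamma(c)}$ for all but finitely many $c\in C$. Then
\[
a\deg Q_C\geq\deg\gamma^*H .
\]
\end{theorem}

\begin{proof}
Let $N$ and $q$ be the ranks of $V$ and $Q$. Let $\Gr$ be the Grassmannian of
$q$-dimensional quotients of $W(k^N)$, with its Pl\"ucker line bundle $\sO(1)$. The
$\GL_N$-orbits in $\Gr$ are the isomorphism classes of tensor quotients of these ranks.

\smallskip\noindent\textbf{Step 1.} \emph{The choice of $a$ and $Y'$.}
Let $F\to Y^\circ$ be the bundle of frames $\phi:k^N\xrightarrow{\sim}V_y$. It is
irreducible. Let $T$ be the reduced closure of the image of
\[
F\to Y\times\Gr,\qquad (y,\phi)\mapsto\big(y,\ \alpha_y\circ W(\phi)\big),
\]
and let $\rho:T\to Y$ and $\tau:T\to\Gr$ be the projections. The image of $F$ contains a
dense open subset of $T$, and by hypothesis $\tau$ has finite fibers on this image. So
the proper morphism $\tau$ is generically finite onto $\tau(T)$, and the coherent sheaf
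$\tau_*\rho^*H^{-1}$ is non-zero. Twisting it by $\sO(a)$ with $a\gg0$ gives a section
\[
0\neq s\in H^0\big(T,\ \tau^*\sO(a)\otimes\rho^*H^{-1}\big).
\]
The points of $F$ at whose image $s$ does not vanish form a non-empty open set. Let $Y'$
be its image in $Y^\circ$, which is open because $F\to Y^\circ$ is smooth.

\smallskip\noindent\textbf{Step 2.} \emph{Pulling back $s$.}
Given $\gamma$ and $\alpha_C$, let $\pi:E\to C$ be the total space of the vector bundle
$V_C^{\oplus N}$. It is a smooth irreducible variety whose points are all the linear maps
$k^N\to(V_C)_c$. The tautological map $\sO_E^{\oplus N}\to\pi^*V_C$ and $\alpha_C$ induce
\[
W(k^N)\otimes\sO_E\to\pi^*Q_C
\qquad\text{and}\qquad
\textstyle\bigwedge^qW(k^N)\otimes\sO_E\to\pi^*\det Q_C .
\]
Both maps are surjective on the open set of frames, where they define a morphism $\nu$ to
$\Gr$. The image of the second map is $\sI\otimes\pi^*\det Q_C$ for a non-zero ideal
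sheaf $\sI$. Since $E$ is smooth, the open set $E'$ where $\sI$ is invertible has
complement of codimension at least two. By the Pl\"ucker embedding, $\nu$ extends to a
morphism $\nu:E'\to\Gr$ with
\begin{equation}\label{eq:plucker}
\nu^*\sO(1)\simeq(\sI\otimes\pi^*\det Q_C)|_{E'}\subseteq(\pi^*\det Q_C)|_{E'} .
\end{equation}

For general $c\in C$ we have $\gamma(c)\in Y'$, and the frames of $(V_C)_c$ and of
$V_{\gamma(c)}$ sweep out the same orbit in $\Gr$. It follows that
$(\gamma\circ\pi,\nu):E'\to Y\times\Gr$ factors through $T$, and that its image contains
a point where $s$ does not vanish. By \eqref{eq:plucker}, the pullback of $s$ gives a
non-zero section over $E'$ of $\pi^*P$, where
\[
P:=(\det Q_C)^{a}\otimes\gamma^*H^{-1}.
\]
This section extends to $E$, since $E$ is smooth and $E\setminus E'$ has codimension at
least two.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}
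Decomposing by degree along the fibers of $\pi$, and using characteristic zero, we have
\[
H^0(E,\pi^*P)=\bigoplus_{l\geq0}H^0\Big(C,\ \big(\Sym^l(V_C^{\oplus N})\big)^*\otimes P\Big).
\]
So for some $l$ there is a non-zero map $\Sym^l(V_C^{\oplus N})\to P$. Its source is nef,
hence $\deg P\geq0$.
\end{proof}

\section{Jacobians and the boundary}\label{sec:jacobians}

\begin{proposition}\label{prop:jacobian}
Let $d\geq d_0$. Let $f:(X,D)\to Y$ be a stable family of type $(n,v,I)$ over a smooth
variety, with $\sL$ invertible. Put $V=f_*\sL$ and $Q=f_*\sL^d$. There is a canonical
tensor quotient $\alpha:W(V)\to Q$ with the following properties.
\begin{enumerate}
\item The fiber $\alpha_y$ is the tensor quotient of $(X_y,D_y)\to\Spec k$.
\item Two stable log-varieties of type $(n,v,I)$ over $k$ are isomorphic if and only if
their tensor quotients are isomorphic.
\end{enumerate}
\end{proposition}

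\begin{proof}
By Theorem \ref{thm:bounded}, $V$ and $Q$ are locally free and commute with base change.
By Notation \ref{not:md}, the multiplication map $\mu:V^{\otimes d}\to Q$ is surjective.
Let $U$ and $\iota$ be as in Notation \ref{not:U}.

\smallskip\noindent\textbf{Step 1.} \emph{Jacobians.}
Recall the canonical map $\kappa:\Omega^n_{U/Y}\to\omega_{U/Y}$, which is the identity on
the smooth locus of $f$. If $U$ is locally defined in a smooth $Y$-scheme $S$ by a regular
sequence $g_1,\dots,g_b$, then adjunction identifies $\omega_{U/Y}$ with
$\Omega^{n+b}_{S/Y}|_U$, and $\kappa$ is the wedge product with
$dg_1\wedge\dots\wedge dg_b$.

Let $s_0,\dots,s_n$ be sections of $V$ over an open subset of $Y$. Write $s_i=u_i\sigma$
for a local generator $\sigma$ of $\sL|_U$, and set
\[
J(s_0,\dots,s_n):=\kappa\Big(\sum_{i=0}^n(-1)^iu_i\,
du_0\wedge\dots\wedge\widehat{du_i}\wedge\dots\wedge du_n\Big)\otimes\sigma^{n+1}.
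\]
On the smooth locus of $f$, in relative local coordinates $x_1,\dots,x_n$, this reads
\begin{equation}\label{eq:jacobian}
J(s_0,\dots,s_n)=\det
\begin{pmatrix}
u_0&\cdots&u_n\\
\partial u_0/\partial x_1&\cdots&\partial u_n/\partial x_1\\
\vdots&&\vdots\\
\partial u_0/\partial x_n&\cdots&\partial u_n/\partial x_n
\end{pmatrix}
dx_1\wedge\dots\wedge dx_n\otimes\sigma^{n+1}.
\end{equation}
If all the $u_i$ are multiplied by a unit $w$, row operations show that the determinant is
multiplied by $w^{n+1}$. So $J$ is independent of $\sigma$ on the smooth locus, and
therefore everywhere, as that locus is dense in the reduced scheme $U$. Thus
$J(s_0,\dots,s_n)$ is a well-defined section of $\omega_{U/Y}\otimes\sL^{n+1}$. It is
$\sO_Y$-linear in each $s_i$, because the differentials are relative to $Y$.

\smallskip\noindent\textbf{Step 2.} \emph{The map $\alpha$.}
Take local sections $s_1,\dots,s_{d-1}$ of $V$. Split the first $m(n+1)$ of them into $m$
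consecutive blocks of length $n+1$, and let $J_1,\dots,J_m$ be the Jacobians of the
blocks. Their product is a section of $\omega_{U/Y}^m\otimes\sL^{m(n+1)}$, which $\iota$
maps to $\sL^{m(n+1)+1}|_U$. Hence
\[
\beta(s_1\otimes\dots\otimes s_{d-1}):=
\iota(J_1\cdots J_m)\cdot\prod_{i=m(n+1)+1}^{d-1}s_i
\]
is a section of $\sL^d|_U$. It extends uniquely across $X\setminus U$, since $X$ is $S_2$
and $\sL$ is invertible. We obtain an $\sO_Y$-linear map $\beta:V^{\otimes(d-1)}\to Q$,
and we put
\[
\alpha:=\mu+\beta:\ V^{\otimes d}\oplus V^{\otimes(d-1)}\to Q .
\]
This map is surjective because $\mu$ is.

On the smooth locus of $f$, both \eqref{eq:jacobian} and $\iota$ commute with restriction
to a fiber. A section of a line bundle on the reduced scheme $X_y$ is determined by its
restriction to the smooth locus. This proves (1).

\smallskip\noindent\textbf{Step 3.} \emph{Recovering the pair.}
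Let $Y=\Spec k$. The construction is intrinsic, so isomorphic pairs have isomorphic tensor
quotients. For the converse, consider the two subspaces
\[
R_1:=\ker\alpha\cap V^{\otimes d}=\ker\mu,
\qquad
R_2:=\mathrm{pr}_1(\ker\alpha)=\mu^{-1}(\im\beta)
\]
of $V^{\otimes d}$, and view their elements as forms of degree $d$ on $\bP(V)$. By
Notation \ref{not:md}, the zero scheme of $R_1$ is $X$. Since $\mu$ is surjective, the
zero scheme of $R_2$ is the base scheme $B\subseteq X$ of the linear system
$\im\beta\subseteq H^0(X,\sL^d)$. We claim that
\begin{equation}\label{eq:base}
B=mD\quad\text{as subschemes of }X\setminus\Sing X .
\end{equation}

Let $x$ be a smooth point of $X$ and $g$ a local equation of $mD$ at $x$. In suitable
local generators $\iota$ is multiplication by $g$, so every section in $\im\beta$ is
divisible by $g$. On the other hand, as $\sL$ is very ample, there are $s_0,\dots,s_n\in V$
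such that $s_0(x)\neq0$ and $s_1/s_0,\dots,s_n/s_0$ are local coordinates at $x$. For
these coordinates and $\sigma=s_0$, the determinant in \eqref{eq:jacobian} is $1$. So the
section
\[
\iota\big(J(s_0,\dots,s_n)^m\big)\cdot s_0^{\,d-1-m(n+1)}\in\im\beta
\]
is $g$ times a generator of $\sL^d$ at $x$. This proves \eqref{eq:base}.

Now let $\phi:V\to V'$ be an isomorphism between the tensor quotients of $(X,D)$ and
$(X',D')$. Since $W(\phi)$ respects the two summands, it carries $R_i$ onto $R_i'$ for
$i=1,2$. So $\phi$ induces an isomorphism $X\simeq X'$ that matches $B$ with $B'$. By
\eqref{eq:base} it matches $D$ with $D'$ on the smooth loci. It then does so everywhere,
because no component of either divisor lies in the singular locus.
\end{proof}

\section{Moduli spaces of stable log-varieties}\label{sec:moduli}

\begin{definition}[{cf.\ \cite[Definition 5.2]{KP17}}]\label{def:functor}
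A functor or pseudo-functor $\sM$ on $k$-schemes is a \emph{moduli functor of stable
log-varieties of type $(n,v,I)$} if
\begin{enumerate}
\item its objects over a normal base are the stable families of type $(n,v,I)$, and
\item for sufficiently divisible $r>0$, the line bundles $\det f_*\sO_X(r(K_{X/Y}+D))$ of
these families come from a functorial line bundle $\lambda_r$ on $\sM$.
\end{enumerate}
The objects over other bases are left unspecified. A \emph{coarse moduli space} is an
algebraic space $M$ with a map $\sM\to M$ that is initial among maps to algebraic spaces
and is bijective on isomorphism classes of geometric points.
\end{definition}

\begin{convention}\label{conv:framework}
As in \cite{KP17}, the theorem is understood in the framework of \cite[\S2]{Kol90}, in
which
\begin{enumerate}
\item[(M1)] $M$ is proper over $k$, and
\item[(M2)] for sufficiently divisible $r$, some positive power of $\lambda_r$ is the
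pullback of a line bundle on $M$.
\end{enumerate}
The proof of \cite[Corollary 6.3]{KP17} starts from these same two facts, taking the first
from Koll\'ar's book and the second from the finiteness of automorphism groups. We do not
assume that $M$ is reduced or normal.
\end{convention}

\begin{remark}
Both properties are automatic if $\sM$ is an algebraic stack locally of finite type over
$k$ (with quasi-compact separated diagonal, as usual), or the functor of isomorphism
classes of such a stack. Indeed, boundedness makes the stack quasi-compact. The valuative
criteria involve only normal bases, and amount to the existence and uniqueness of stable
limits \cite[\S2.4]{Kol23}. So the stack is proper. Its automorphism groups are proper and
linear, hence finite, and $M$ is proper by \cite{KM97}. The orders of these groups are
bounded, so they act trivially on the fibers of some power of $\lambda_r$. That power
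descends to $M$ by \cite[Theorem 10.3]{Alp13}.
\end{remark}

\begin{remark}
For non-algebraic pseudo-functors, (M2) has to be read as part of what it means for
$\lambda_r$ to be functorial, since projectivity can fail otherwise. The following variant
of \cite[Exercise III.5.9]{Har77} shows this; it is not used later.

Let $\sN$ be the stack of stable curves of genus two, and let $h\in H^1(\sN,\Omega^1)$ be
an ample class from its coarse space. The product with $h$ is an element of
$\Ext^1(\Omega^1,\Omega^2)$, so it defines a square-zero thickening $\sN'$ of $\sN$ by
$\Omega^2$. The obstruction to extending a line bundle $A$ to $\sN'$ is
$\pm h\cup c_1(A)\in H^2(\sN,\Omega^2)$. It is non-zero if $A$ comes from an ample bundle
on the coarse space. Hence the coarse space $M'$ of $\sN'$ is proper but not projective.

Now let an object of $\sM(S)$ be a map $S\to\sN'$ together with, for each $r\geq2$, an
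extension to $S$ of the line bundle $\lambda_r$ on $S\times_{\sN'}\sN$. For reduced $S$ we
have $\sM(S)\simeq\sN(S)$, so Definition \ref{def:functor} is satisfied. For affine $S$
the extensions exist and are unique up to isomorphism. So $\sM$ and $\sN'$ have the same
isomorphism classes over affine schemes, and $M'$ is also the coarse space of $\sM$.
\end{remark}

\section{Determinants of pushforwards}\label{sec:det}

Let $\sM$ and $M$ be as in Section \ref{sec:moduli}, and let $m$ and $d_0$ be as in
Notation \ref{not:md}.

\begin{theorem}\label{thm:ample}
Let $d\geq d_0$ and $e>0$ be integers, and let $\Lambda$ be a line bundle on $M$ whose
pullback to $\sM$ is $\lambda_{md}^{e}$. Then $\Lambda$ is ample.
\end{theorem}

\begin{corollary}\label{cor:projective}
The space $M$ is projective over $k$, and $\lambda_r$ induces an ample $\bQ$-line bundle
on it for every sufficiently divisible $r>0$.
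\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:ample}]
Let $Z\subseteq M$ be an integral closed subspace of dimension $p>0$. By Theorem
\ref{thm:NM} it suffices to show that $\Lambda^p\cdot Z>0$.

\smallskip\noindent\textbf{Step 1.} \emph{A family over an open set.}
The geometric generic point of $Z$ corresponds to a stable log-variety of type $(n,v,I)$
over $\overline{k(Z)}$. It is defined over a finite extension $K$ of $k(Z)$. By Chow's
lemma and resolution of singularities, there is a smooth projective variety $Y$ with
function field $K$ and a generically finite surjection $\psi:Y\to Z$ inducing this
extension. Spread out the pair, together with its line bundle $\sL$ and a log resolution
of its normalization. This gives a stable family of type $(n,v,I)$, with $\sL$ invertible,
over a dense open set $Y^\circ\subseteq Y$.

The moduli map $Y^\circ\to M$ agrees with $\psi$ at the generic point, hence on all of
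$Y^\circ$, as $M$ is separated. Shrink $Y^\circ$ so that $\psi|_{Y^\circ}$ has finite
fibers. Then each stable log-variety occurs only finitely often in the family. By
Proposition \ref{prop:jacobian}, the tensor quotient $\alpha$ of the family satisfies the
hypothesis of Theorem \ref{thm:ampleness}. Choose an ample line bundle $H$ on $Y$, and let
$a$ and $Y'$ be given by that theorem. Put $A:=\psi^*\Lambda$ and $\varepsilon:=e/a$.

\smallskip\noindent\textbf{Step 2.} \emph{For every integral closed curve
$\Gamma\subseteq Y$ that meets $Y'$,}
\begin{equation}\label{eq:curve}
A\cdot\Gamma\geq\varepsilon\,H\cdot\Gamma .
\end{equation}
Pull the family back to a dense open subset of the normalization of $\Gamma$ and apply
Theorem \ref{thm:curves}(1). We get a smooth projective curve $C$, a finite surjection
$\gamma:C\to\Gamma$, and a stable family of type $(n,v,I)$ over $C$ that agrees with the
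pulled back family over a dense open set. Its moduli map is $\psi\circ\gamma$, again
because $M$ is separated.

By Corollary \ref{cor:nef} and Proposition \ref{prop:jacobian}, this family has a tensor
quotient $\alpha_C:W(V_C)\to Q_C$ with $V_C$ nef, and
$(\alpha_C)_c\simeq\alpha_{\gamma(c)}$ for all but finitely many $c$. By the choice of
$\Lambda$ we have $\gamma^*A\simeq(\det Q_C)^e$. So Theorem \ref{thm:ampleness} gives
\[
\deg\gamma^*A=e\deg Q_C\geq\varepsilon\deg\gamma^*H .
\]
Dividing by the degree of $\gamma$ yields \eqref{eq:curve}.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}
If $p=1$, then \eqref{eq:curve} with $\Gamma=Y$ gives $\Lambda\cdot Z>0$. This applies to
every integral curve in $M$, so $\Lambda$ is nef.

Now let $p\geq2$. We have just seen that $A$ is nef, so, in additive notation, $A+tH$ is
ample for every rational $t>0$. Let $0\leq i<p$. By Bertini's theorem, a positive multiple
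of $(A+tH)^i\cdot H^{p-1-i}$ is the class of an integral complete intersection curve that
meets $Y'$. Apply \eqref{eq:curve} to this curve and let $t$ tend to $0$. We get
\[
A^{i+1}\cdot H^{p-1-i}\geq\varepsilon\,A^i\cdot H^{p-i}\qquad(0\leq i<p).
\]
Together these inequalities give $A^p\geq\varepsilon^pH^p>0$. Since
$A^p=(\deg\psi)\,(\Lambda^p\cdot Z)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
A sufficiently divisible $r$ has the form $md$ with $d\geq d_0$, and by (M2) a positive
power of $\lambda_r$ descends to a line bundle $\Lambda$ on $M$. It is ample by Theorem
\ref{thm:ample}. As $M$ is proper, $M$ is projective.
\end{proof}

\end{document}
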